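# Sharp Bounds on the Radial Uncertainty Product for Spherically Symmetric Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial uncertainty product $\Delta r\,\Delta p_r$ is known exactly for the hydrogen atom, the infinite spherical well and the spherical harmonic oscillator. This paper gives a sharp upper bound for a class of potentials containing all three, without solving the Schrödinger equation. If the Laplacian of the potential is non-negative, the lowest state of every angular momentum $\ell$ satisfies $\hbar/2<\Delta r\,\Delta p_r\le\sqrt3\,\hbar/2$. Hard walls are allowed, and only the hydrogenic ground state gives equality. For a smaller class, containing the attractive power laws with exponent between $-1$ and $6$ and their sums, the upper bound improves to $\frac{\hbar}{2}\sqrt{(2\ell+3)/(2\ell+1)}$, which is sharp for every $\ell$. For attractive potentials with non-positive Laplacian, the ground-state product is at least $\sqrt3\,\hbar/2$.

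## I. Introduction

The relation $\Delta r\,\Delta p_r\ge\hbar/2$ does not say how far above $\hbar/2$ a stationary state can lie. This question has been studied in solvable models. Jana (Ref. [1]) evaluated the product for the hydrogen atom, the infinite spherical well and the spherical oscillator, and then for hydrogen in $d$ dimensions (Ref. [2]). The three-dimensional hydrogen result appears earlier in Refs. [3, 4]. For the hydrogen states without radial nodes it reads

$$\Delta r\,\Delta p_r=\frac{\hbar}{2}\sqrt{\frac{2\ell+3}{2\ell+1}}. \tag{1}$$

For general central potentials, many lower bounds on uncertainty products are available (Refs. [5, 6]). Upper bounds in one dimension include a semiclassical estimate for highly excited states (Ref. [7]) and a bound on the position variance in terms of the spectral gap (Ref. [8]). The closest work in method is that of Baumgartner, Grosse and Martin (Ref. [9]; see also Ref. [10]). They showed that the sign of $\nabla^2V$ controls the logarithmic concavity of nodeless wave functions, which leads to inequalities between radial moments (Refs. [11, 12]). Concavity alone cannot bound $\Delta r\,\Delta p_r$ from above, because a log-concave function can have an arbitrarily steep edge. We know of no earlier sharp upper bound on this product for a general class of central potentials.

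We prove that hydrogen is extremal in three ways.

1. If $\nabla^2V\ge0$, every nodeless state has $\Delta r\,\Delta p_r\le\sqrt3\,\hbar/2$ (Section III).
2. If $V'\ge0$ and $|r(\nabla^2V)'|\le4\nabla^2V$, the product in the nodeless state is at most the value (1), for every $\ell$ (Section IV).
3. If $V'\ge0$ and $\nabla^2V\le0$, the ground state has $\Delta r\,\Delta p_r\ge\sqrt3\,\hbar/2$ (Section V).

The first two statements are the main results. They rest on a new monotonicity property of the wave function, which bounds both uncertainties in terms of a single expectation value. The third follows quickly from the methods of Refs. [9, 11] and completes the comparison.

We treat only nodeless states. No bound can be independent of the number of nodes, since the hydrogen $ns$ state has product $\frac\hbar2\sqrt{n^2+2}$ (Ref. [1]).

## II. Formulation for the radial uncertainty product

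We use units with $\hbar=2m=1$ and restore $\hbar$ in the theorems. The potential is continuous on $I=(r_1,r_2)$, where $0\le r_1<r_2\le\infty$, and infinite outside $I$. With $a=\ell+1$, the reduced radial function $u=rR$ satisfies

$$u''+ku=0,\qquad k=E-V-\frac{a(a-1)}{r^2}. \tag{2}$$

A *nodeless state* is a positive solution that tends to zero at both ends of $I$ and has $\int u^2dr=1$ and $\int u'^2dr<\infty$. It is the lowest bound state of angular momentum $\ell$. Expectation values are taken with the radial density $P=u^2$.

The operator $\hat p_r=-i(\partial_r+1/r)$ acts on $u$ as $-i\partial_r$. Hence $\langle\hat p_r\rangle=0$, and we write

$$\bar r=\langle r\rangle,\qquad \sigma=\Delta r,\qquad T=(\Delta p_r)^2=\int u'^2\,dr .$$

The inequality $T\sigma^2\ge1/4$ is strict, because equality requires a Gaussian, which cannot vanish at $r_1$.

We will use the three functions

$$w=\frac{u'}{u},\qquad y=-w'=k+w^2,\qquad g=\frac ar-w. \tag{3}$$

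They satisfy $\langle w\rangle=0$, $\langle w^2\rangle=T$ and $g'=y-a/r^2$.

The integral $\int u^{-2}dr$ diverges at each end of $I$. At an infinite end this holds because $u\to0$, and at a finite end $r_j$ because $u^2\le T|r-r_j|$. This allows us to use the following standard form of Sturm comparison.

**Lemma 1.** *Let $r_0\in I$, and let $J$ be $[r_0,r_2)$ or $(r_1,r_0]$. Let $u_1,u_2$ be positive solutions on $J$ of $u_i''+k_iu_i=0$, where $k_1\le k_2$ are continuous and $\int_Ju_1^{-2}dr=\infty$. Put $W=u_1'u_2-u_1u_2'$. Unless $u_1/u_2$ is constant, $W(r_0)<0$ for the first choice of $J$ and $W(r_0)>0$ for the second. In particular, if $k_1\not\equiv k_2$, the logarithmic derivatives of $u_1$ and $u_2$ differ at $r_0$.*

*Proof.* Take $J=[r_0,r_2)$. We have $W'=(k_2-k_1)u_1u_2\ge0$. If $W(r_0)\ge0$ and $W\not\equiv0$, then $W\ge\delta>0$ near $r_2$. Since $(u_2/u_1)'=-W/u_1^2$, the positive function $u_2/u_1$ would tend to $-\infty$. The other case follows by reflection. ∎

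**Lemma 2.** *If $I=(0,\infty)$ and $V$ is nondecreasing, then $g>0$.*

*Proof.* The function $v=r^a$ solves $v''+k_vv=0$ with $k_v-k=V-E$. If $V(r_0)\ge E$, apply Lemma 1 on $[r_0,\infty)$ with $(u_1,u_2)=(u,v)$. Their ratio is not constant, since $u\to0$. If $V(r_0)<E$, apply it on $(0,r_0]$ with $(u_1,u_2)=(v,u)$. Both cases give $w(r_0)<a/r_0$. ∎

## III. Potentials with non-negative Laplacian

In this section we assume that $rV(r)$ is convex on $I$. For smooth $V$ this says that $\nabla^2V=(rV)''/r\ge0$. Since $a\ge1$, the function $rk$ is concave. In particular, $k$ is locally Lipschitz.

### A. Radial wave function

We begin with the inequality of Refs. [9, 10], with a short proof that covers hard walls.

**Lemma 3.** *Every nodeless state satisfies $y\ge a/r^2$.*

*Proof.* Fix $r_0$ and let $v=r^ae^{-cr}$ with $c=g(r_0)$. Then $v$ and $u$ have the same logarithmic derivative at $r_0$. With $k_v=-v''/v$,

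$$r(k_v-k)=2ac-(c^2+E)r+rV,\qquad (k_v-k)(r_0)=\frac a{r_0^2}-y(r_0). \tag{4}$$

The first expression is convex. If it were positive at $r_0$, it would be positive on all of $[r_0,r_2)$ or on all of $(r_1,r_0]$. This contradicts Lemma 1 with $(u_1,u_2)=(u,v)$. ∎

For a nodeless state with $y>0$ and a number $\lambda\ge1$, define

$$f=\sqrt{\lambda y},\qquad \alpha=f-w,\qquad \beta=f+w. \tag{5}$$

We say that the state has *property $M_\lambda$* if $\max(\alpha,0)$ is nondecreasing and $\max(\beta,0)$ is nonincreasing.

Monotonicity of $\alpha$ and $\beta$ themselves would mean $|y'|\le2\lambda^{-1/2}y^{3/2}$. That is the self-concordance condition of convex optimization (Ref. [13]), applied to $-\log u$. Property $M_\lambda$ is a weaker condition, which we can prove for the whole class.

**Lemma 4.** *Every nodeless state has property $M_1$.*

*Proof.* For $\lambda=1$ we have $k=\alpha\beta$ and $w'=-f^2$. The functions $\alpha$ and $\beta$ are locally Lipschitz. It is therefore enough to check the signs of their derivatives at a point $r_0$ where $k$ is differentiable and the function concerned is positive. We compare $u$ with Coulomb states whose centre has been displaced.

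*The function $\alpha$.* Suppose that $c=\alpha(r_0)>0$. Put $b=r_0-1/f(r_0)$, so that $b\ge0$ by Lemma 3. Take

$$v=(r-b)e^{-cr},\qquad k_v=-\frac{v''}{v}=\frac{2c}{r-b}-c^2 .$$

At $r_0$ we have $v'/v=f-c=w$, $k_v=c(2f-c)=k$ and $k_v'=-2cf^2$. Differentiating $k=\alpha(\alpha+2w)$ gives $k'=2f\alpha'-2cf^2$ at this point. Hence

$$(k_v-k)(r_0)=0,\qquad (k_v-k)'(r_0)=-2f\alpha' .$$

Since $cb\ge0$, the function $rk_v=2c+2cb/(r-b)-c^2r$ is convex for $r>b$, and so is $r(k_v-k)$. If $\alpha'(r_0)<0$, it follows that $k_v>k$ on $(r_0,r_2)$. This contradicts Lemma 1.

*The function $\beta$.* Suppose that $c=\beta(r_0)>0$. Put $b=r_0+1/f(r_0)$ and take

$$v=(b-r)e^{cr},\qquad k_v=\frac{2c}{b-r}-c^2 .$$

At $r_0$ we have $v'/v=c-f=w$, $k_v=k$ and $k_v'=2cf^2$. Differentiating $k=\beta(\beta-2w)$ gives $k'=2f\beta'+2cf^2$, so $(k_v-k)'(r_0)=-2f\beta'$. The function $rk_v=-2c+2cb/(b-r)-c^2r$ is convex for $r<b$. If $\beta'(r_0)>0$, it follows that $k_v>k$ on $(r_1,r_0)$. This again contradicts Lemma 1. ∎

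### B. Uncertainty in radial position

Here and in the next subsection we assume only $y>0$ and property $M_\lambda$, so that the estimates also apply in Section IV. Appendix A shows that all moments of $r$ are finite, that the boundary terms below vanish, and that $\langle y\rangle=2T$. In particular,

$$A:=\langle f\rangle=\langle\alpha\rangle=\langle\beta\rangle$$

is finite and positive.

Since $A>0$, property $M_\lambda$ implies that $\alpha-A$ and $A-\beta$ each change sign at most once, from negative to positive. Both have mean zero, so their integrals against $P$ over $(r,r_2)$ are non-negative. Put

$$\Xi(r)=\int_r^{r_2}(A-f)P\,dt .$$

Because $\int_r^{r_2}wP\,dt=-P(r)/2$, those two integrals equal $P/2-\Xi$ and $P/2+\Xi$. Thus

$$|\Xi|\le P/2. \tag{6}$$

This plays the role of the asymmetric Brascamp–Lieb covariance estimate of Menz and Otto (Ref. [14]).

Next we introduce the Stein kernel of $P$ (see Ref. [15]),

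$$\tau(r)=\frac1{P(r)}\int_r^{r_2}(t-\bar r)P(t)\,dt=\frac1{P(r)}\int_{r_1}^{r}(\bar r-t)P(t)\,dt>0 .$$

Integration by parts gives $\langle\tau\rangle=\sigma^2$. We also have $\tau'+2w\tau=\bar r-r$, and squaring this gives

$$(r-\bar r)^2P=(\tau'^2+2y\tau^2)P+(2w\tau^2P)' .$$

Therefore

$$\langle\tau\rangle=\langle\tau'^2+2y\tau^2\rangle=\sigma^2. \tag{7}$$

Using $\Xi'=-(A-f)P$, integration by parts and Eq. (6), we obtain

$$A\sigma^2=\langle f\tau\rangle+\langle(A-f)\tau\rangle=\langle f\tau\rangle+\int\Xi\,\tau'\,dr\le\Big\langle f\tau+\tfrac12|\tau'|\Big\rangle .$$

The last expression is the scalar product in $L^2(P\,dr;\mathbb R^2)$ of the vectors

$$\big(\sqrt{2y}\,\tau,\ |\tau'|\big)\qquad\text{and}\qquad\big(\sqrt{\lambda/2},\ 1/2\big). \tag{8}$$

The first has norm $\sigma$ by Eq. (7), and the second has norm $\frac12\sqrt{2\lambda+1}$. The Cauchy–Schwarz inequality gives

$$\sigma\le\frac{\sqrt{2\lambda+1}}{2A}. \tag{9}$$

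### C. Uncertainty in radial momentum

Let $r_*$ be the most probable radius, so that $w(r_*)=0$. At this point $\alpha$ and $\beta$ have the common value $s=f(r_*)>0$. Property $M_\lambda$ gives $\alpha\ge s\ge\beta$ for $r>r_*$, and the opposite inequalities for $r<r_*$. Hence $(\alpha-s)(\beta-s)\le0$ everywhere, and

$$\langle\alpha\beta\rangle\le2sA-s^2\le A^2 .$$

On the other hand, $\langle\alpha\beta\rangle=\lambda\langle y\rangle-\langle w^2\rangle=(2\lambda-1)T$. Therefore

$$\sqrt T\le\frac{A}{\sqrt{2\lambda-1}}. \tag{10}$$

### D. Radial uncertainty product

The number $A$ cancels when Eqs. (9) and (10) are multiplied.

**Proposition.** *A nodeless state with $y>0$ and property $M_\lambda$ satisfies*

$$\sigma\sqrt T\le\frac12\sqrt{\frac{2\lambda+1}{2\lambda-1}}. \tag{11}$$

*Equality holds if and only if $r_2=\infty$ and $u\propto(r-r_1)^\lambda e^{-cr}$ for some $c>0$.*

*Proof.* Only the equality statement remains. Equality in (11) forces equality in (9), so the first vector in (8) is a constant multiple of the second. Since $\tau'$ is continuous, $\tau$ is then a positive multiple of $|r-b|$ for some $b\notin I$, and $y=\lambda/(r-b)^2$. Integrating twice gives $u\propto|r-b|^\lambda e^{-cr}$. The boundary conditions require $b=r_1$, $r_2=\infty$ and $c>0$.

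Conversely, for such a function $P$ is a shifted gamma density. It has $\sigma^2=(2\lambda+1)/(4c^2)$ and $T=\frac\lambda2\langle(r-r_1)^{-2}\rangle=c^2/(2\lambda-1)$, which gives equality. ∎

**Theorem 1.** *Let $rV(r)$ be convex on $I$. For every $\ell$, a nodeless state satisfies*

$$\boxed{\ \frac\hbar2<\Delta r\,\Delta p_r\le\frac{\sqrt3}{2}\,\hbar\ } \tag{12}$$

*Equality holds if and only if $\ell=0$, $I=(0,\infty)$ and $V=V_0-Z/r$ with $Z>0$.*

*Proof.* The upper bound follows from Lemmas 3 and 4 and the Proposition with $\lambda=1$. In the case of equality, $u\propto(r-r_1)e^{-cr}$ on $(r_1,\infty)$. Equation (2) then gives

$$V=E+c^2-\frac{2c}{r-r_1}-\frac{a(a-1)}{r^2},\qquad (rV)''=-\frac{4cr_1}{(r-r_1)^3}-\frac{2a(a-1)}{r^3}.$$

Convexity of $rV$ forces $r_1=0$ and $a=1$. The converse is Eq. (1) with $\ell=0$. ∎

### E. Results

Theorem 1 covers the three potentials of Ref. [1]. It also covers $V=r^\nu/\nu$ for every nonzero $\nu\ge-1$, the logarithmic potential, and all positive combinations of these. Each may be confined to any ball or spherical shell centred at the origin.

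Every value allowed by (12) occurs. For $\lambda\ge1$, the potential $V=-Z/r+\lambda(\lambda-1)/r^2$ has $rV$ convex and ground state $u\propto r^\lambda e^{-Zr/(2\lambda)}$. Its product is the right side of (11), which runs through $(1/2,\sqrt3/2]$.

## IV. Power-law and related potentials

In this section $I=(0,\infty)$, $V$ is three times continuously differentiable, and

$$V'\ge0,\qquad \big|r\,(\nabla^2V)'\big|\le4\,\nabla^2V. \tag{13}$$

### A. Radial wave function

Condition (13) implies $\nabla^2V\ge0$. Lemmas 2 and 3 therefore give $g>0$ and

$$\phi:=r^2g'=r^2y-a\ge0 .$$

Write $\theta=r\,d/dr$, $\chi=\theta\phi$ and $H=r^4\nabla^2V$. The second condition in (13) becomes

$$0\le\theta H\le8H. \tag{14}$$

We first show that $\phi$ inherits these inequalities.

**Lemma 5.** *Under condition (13), $0\le\chi\le8\phi$.*

*Proof.* In terms of $g$, Eq. (2) reads $E-V=g'+2ag/r-g^2$. Differentiating and multiplying by $r^2$ gives

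$$-r^2V'=\phi'+(2a-2)\frac\phi r-2ag-2g\phi .$$

Repeating this operation gives

$$\mathcal L\phi=(4a-2+2\phi)\phi-H,\qquad \mathcal L:=\theta^2+(2a-3-2rg)\,\theta. \tag{15}$$

Apply $\theta$ to Eq. (15) and use $\theta(rg)=rg+\phi$. The result is

$$\mathcal L\chi=C\chi-\theta H,\qquad C:=4a-2+6\phi+2rg>0. \tag{16}$$

Combining Eqs. (15) and (16),

$$\mathcal L(\chi-8\phi)=C(\chi-8\phi)+8\phi(4\phi+2rg)+(8H-\theta H).$$

By (14), both $h=-\chi$ and $h=\chi-8\phi$ satisfy $\mathcal Lh\ge Ch$. We must show that $h\le0$ in each case.

With $\omega=P/r^3$ we have $\mathcal Lh=\omega^{-1}\theta(\omega\,\theta h)$, so $\omega\,\theta h$ increases wherever $h>0$. Suppose that $h(r_0)=\varepsilon>0$. There are two possibilities.

- **(L)** If $h'(r_0)\le0$, then $h\ge\varepsilon$ on $(0,r_0]$.
- **(R)** If $h'(r_0)>0$, then $h\ge\varepsilon$ and $\omega\,\theta h\ge\delta>0$ on $[r_0,\infty)$.

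Take first $h=-\chi$, so that $r\phi'\le-\varepsilon$ on the interval concerned. In case (R), $\phi$ eventually becomes negative, which is impossible. In case (L), $\phi\to+\infty$ as $r\to0$. Then $g'=\phi/r^2$ forces $g\to-\infty$ there, contradicting $g>0$.

Now take $h=\chi-8\phi$, so that $r\phi'\ge h$. In case (L), $\phi\to-\infty$ as $r\to0$, which is impossible. In case (R), $h'\ge\delta r^2/P$. Since $P$ decays at least exponentially (Appendix A), the functions $h$, $\phi$, $g$ and $-w$ in turn grow at least exponentially. However, (14) gives $H=O(r^8)$ at infinity, and hence $k=O(r^6)$. For large $r$ it follows that $-w>0$ and $-w'=w^2+k\ge w^2/2$. The positive function $-1/w$ then has derivative at most $-1/2$ on a half-line, which is impossible. ∎

**Lemma 6.** *Under condition (13), every nodeless state has property $M_a$.*

*Proof.* Put $\mu=\sqrt{1+\phi/a}\ge1$. For $\lambda=a$ we have $y=a\mu^2/r^2$ and $f=a\mu/r$. Since $\chi=2a\mu\,\theta\mu$, Lemma 5 says that

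$$0\le\theta\mu\le\frac{4(\mu^2-1)}{\mu}.$$

Consequently

$$\alpha'=f'+y=\frac a{r^2}\big(\theta\mu+\mu^2-\mu\big)\ge0,$$

$$\beta'=f'-y=\frac a{r^2}\big(\theta\mu-\mu^2-\mu\big)\le-\frac a{r^2}\,\frac{(\mu+1)(\mu-2)^2}{\mu}\le0 .\qquad ∎$$

### B. Radial uncertainty product

We now apply the Proposition with $\lambda=a=\ell+1$. Equality means $u\propto r^ae^{-cr}$, which by Eq. (2) means $V=V_0-2ac/r$. This proves the following result.

**Theorem 2.** *Let $V\in C^3(0,\infty)$ satisfy (13). For every $\ell$, a nodeless state satisfies*

$$\boxed{\ \frac\hbar2<\Delta r\,\Delta p_r\le\frac\hbar2\sqrt{\frac{2\ell+3}{2\ell+1}}\ } \tag{17}$$

*Equality holds if and only if $V=V_0-Z/r$ with $Z>0$.*

### C. Results

If $V'=r^{\nu-1}$, then $\nabla^2V=(\nu+1)r^{\nu-2}$, so (13) holds exactly when $-1\le\nu\le6$. The condition is preserved by positive combinations. Theorem 2 therefore covers the logarithmic and linear potentials, the Cornell potential $-Z/r+Fr$, and the harmonic, quartic and sextic oscillators and their sums.

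Throughout this class the product exceeds $\hbar/2$ by at most $\hbar/(4\ell+2)$, whatever the coupling constants. Table I compares the bound with the nodeless oscillator states.

| $\ell$ | Oscillator (Ref. [1]) | Bound (17), attained by hydrogen |
|---|---|---|
| 0 | 0.583 | 0.866 |
| 1 | 0.525 | 0.645 |
| 2 | 0.514 | 0.592 |
| 3 | 0.510 | 0.567 |

*Table I. Radial uncertainty product in units of $\hbar$.*

### D. The infinite spherical well at large angular momentum

We do not claim that the constant 4 in (13) is optimal. Some condition beyond $\nabla^2V\ge0$ is needed for (17), however, as the spherical well shows.

In the well, $k$ is nondecreasing and $k(r_*)=y(r_*)>0$. Thus $u$ is concave on $[r_*,r_2]$, and $1\ge P(r_*)(r_2-r_*)/3$. Every density satisfies $\max P\ge1/(\sqrt{12}\,\sigma)$, and every unimodal density satisfies $|\bar r-r_*|\le\sqrt3\,\sigma$ (Ref. [16]). Together these give $r_2-\bar r\le7\sqrt3\,\sigma$ for all $\ell$.

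Extend $\tilde u(x)=\sqrt\sigma\,u(\bar r+\sigma x)$ by zero to the real line. The expectation of $-d^2/dx^2+x^2/4$ in this state is $T\sigma^2+\frac14$. The two lowest eigenvalues of this operator are $\frac12$ and $\frac32$, and the square of its ground state $\varphi$ is the standard normal density. Since $\tilde u$ vanishes for $x>7\sqrt3$,

$$T\sigma^2-\frac14\ \ge\ 1-\Big(\int\tilde u\varphi\,dx\Big)^2\ \ge\ \int_{7\sqrt3}^\infty\varphi^2\,dx>0 .$$

The product therefore stays away from $\hbar/2$, and (17) fails for large $\ell$. For a fixed $\ell\ge1$, we have not determined the best constant under the hypothesis of Theorem 1 alone.

## V. Screened Coulomb potentials

Now let $I=(0,\infty)$ and $\ell=0$, with $V$ nondecreasing and $rV$ concave. The Yukawa and Hulthén potentials are examples.

### A. Radial wave function

Lemma 2 gives $g>0$. As in Ref. [9], $g$ is also nonincreasing. To see this, suppose that $g'(r_0)>0$ and take $v=re^{-cr}$ with $c=g(r_0)>0$. By Eq. (4), $r(k-k_v)$ is convex and positive at $r_0$, so it is positive on one whole side of $r_0$. The integral of $v^{-2}$ diverges at both $0$ and $\infty$. Lemma 1 with $(u_1,u_2)=(v,u)$ gives a contradiction.

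### B. Uncertainties in radial position and momentum

We may assume $\langle r^2\rangle<\infty$, since otherwise $\Delta r$ is infinite. Integrating $(r^jP)'=[(j+2)r^{j-1}-2r^jg]P$ for $j=1,2$ gives

$$\langle rg\rangle=\tfrac32,\qquad \langle r^2g\rangle=2\bar r .$$

Moreover $g^2P=u'^2-(u^2/r)'$, and $u^2/r$ vanishes at both ends, so $T=\langle g^2\rangle$.

Since $g$ is nonincreasing, Chebyshev's integral inequality with the weights $rP$ and $P$ gives

$$\bar r\,\langle r^2g\rangle\le\langle rg\rangle\langle r^2\rangle,\qquad \langle rg\rangle\le\bar r\,\langle g\rangle .$$

Therefore

$$\sigma^2\ge\frac{\bar r^2}{3},\qquad T\ge\langle g\rangle^2\ge\frac{9}{4\bar r^2}. \tag{18}$$

These are moment inequalities of the kind found in Refs. [11, 12]. The equality $T=\langle g\rangle^2$ holds only if $g$ is constant, which is the Coulomb case.

### C. Radial uncertainty product

Multiplying the inequalities in (18) proves the counterpart of Theorem 1.

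**Theorem 3.** *Let $V$ be nondecreasing and $rV$ concave on $(0,\infty)$. A ground state satisfies*

$$\Delta r\,\Delta p_r\ge\frac{\sqrt3}{2}\,\hbar ,$$

*with equality if and only if $V=V_0-Z/r$ with $Z>0$.*

For attractive potentials whose Laplacian has a fixed sign, that sign therefore decides on which side of the hydrogen value the ground-state product lies.

### D. Ground state of the Hulthén potential

There is no upper bound in this class. The potential $V=-(2\kappa+1)/(e^r-1)$, with $\kappa>0$, has ground state $u\propto e^{-\kappa r}(1-e^{-r})$. Direct integration gives

$$T=\kappa(\kappa+1),\qquad \sigma^2=\frac1{(2\kappa)^2}+\frac1{(2\kappa+1)^2}+\frac1{(2\kappa+2)^2}.$$

Thus $T\sigma^2$ tends to $3/4$ as $\kappa\to\infty$ and diverges as $\kappa\to0$.

## Appendix A: Boundary terms

Let $u$ be a nodeless state with $y>0$. From $(uu')'=2u'^2-yP$, with $u'\in L^2$ and $yP>0$, the function $uu'$ has a limit, possibly infinite, at each end of $I$. A nonzero limit would give $u'^2\ge\delta u^{-2}$ near that end. This is impossible because $\int u^{-2}dr$ diverges there. Both limits are therefore zero, and $\langle y\rangle=2T$.

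The function $w$ is strictly decreasing, and its only zero is $r_*$. If $r\ne r_*$ lies between $r_*$ and $t$, then

$$P(t)\le P(r)\,e^{-2|w(r)|\,|t-r|}.$$

Hence $P$ decays at least exponentially when $r_2=\infty$, and all moments of $r$ are finite. Inserting this estimate in the two formulas for $\tau$ gives

$$\tau\le\frac{|r-\bar r|}{2|w|}+\frac1{4w^2}\qquad(r\ne r_*).$$

Near either end, $|w|$ is bounded away from zero. So $(1+r)\tau P$ and $w\tau^2P$ are $O\big((1+r^2)P\big)$ and tend to zero. By Eq. (6), so does $\tau\Xi$. These are all the boundary terms omitted in Section III B.

## Appendix B: Other dimensions

In $d$ dimensions, $u=r^{(d-1)/2}R$ satisfies Eq. (2) with $a=\ell+(d-1)/2$, and $\hat p_r$ again acts on $u$ as $-i\partial_r$ (Ref. [17]). The proofs of Theorems 1 and 2 use only that $a$ is a real number with $a\ge1$.

Both bounds therefore hold for all $\ell$ when $d\ge3$, and for $\ell\ge1$ when $d=2$. The hypotheses are unchanged, with $\nabla^2V$ still meaning $V''+2V'/r$. Equality in (12) requires $a=1$. The upper bound in (17) becomes

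$$\Delta r\,\Delta p_r\le\frac\hbar2\sqrt{\frac{2\ell+d}{2\ell+d-2}},$$

and it is attained exactly by the nodeless states of the $d$-dimensional hydrogen atom.
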